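# The Miao–Tam rigidity question and non-standard critical metrics on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Tam asked whether geodesic balls in space forms are the only critical metrics of the volume functional with round boundary. We prove this for simply connected manifolds of every dimension, with no curvature assumption. More generally, we classify all critical metrics having one Einstein boundary component. We also show that the boundary hypothesis cannot be dropped: there are non-standard simply connected critical metrics with connected boundary in every dimension $n\ge4$, and on the ball itself in dimensions $8,12,16,\dots$

## 1. Introduction

Let $M$ be a compact connected $n$-manifold with nonempty boundary, $n\ge3$, and put $N=n-1$. A *critical triple* (or Miao–Tam critical metric) $(M,g,f)$ consists of a metric and a function, smooth up to the boundary, with
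$$-(\Delta f)g+\nabla^2f-f\,\mathrm{Ric}=g,\qquad f|_{\partial M}=0. \tag{1}$$
We assume nothing about the sign of $f$. The scalar curvature $R$ is necessarily constant [MT1, CEM], and (1) gives
$$\nabla^2f=f\,\mathrm{Ric}-\frac{Rf+1}{N}\,g,\qquad \Delta f=-\frac{Rf+n}{N}. \tag{2}$$
Miao and Tam [MT1] showed that (1) characterizes critical points of volume among metrics with given constant scalar curvature and given boundary metric, provided the first Dirichlet eigenvalue of $-N\Delta-R$ is positive. By (2), this proviso holds whenever $f>0$ in the interior.

We call a surface Einstein if its curvature is constant. Put $\rho=R/(nN)$. The following triples, found in [MT1, MT2], will be called *standard*.

* **(S1)** Geodesic balls in simply connected space forms.
* **(S2)** Warped products $([0,T]\times\Sigma,\ dt^2+r(t)^2\gamma)$ with $f=f(t)$, where $\Sigma$ is closed, $\mathrm{Ric}_\gamma=(n-2)k\gamma$, and for some constant $m$
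$$r''+\rho r=mr^{1-n},\qquad r'^2+\rho r^2+\tfrac{2m}{n-2}r^{2-n}=k,\qquad r'f'-r''f=-\tfrac rN. \tag{3}$$
* **(S3)** Quotients of reflection-symmetric triples (S2) by $(t,x)\mapsto(T-t,\iota x)$, where $\iota$ is a fixed-point-free isometric involution of $\Sigma$.

Miao and Tam asked whether geodesic balls are the only critical metrics whose boundary is a round sphere ([MT1, p. 156]; see also [BBB]). Because of (S3), the question is posed for simply connected $M$.

**Previous results.** The answer was known to be yes under an additional curvature hypothesis:

* local conformal flatness (Miao–Tam [MT2]);
* Bach-flatness when $n=4$ (Barros–Diógenes–Ribeiro [BDR]);
* harmonic curvature when $n=4$ (Kim–Shin [KS]);
* Bach-flatness or harmonic Weyl tensor in all dimensions (Baltazar–Batista–Bezerra [BBB]).

Rigidity is also known for parallel [BR] and cyclic parallel [Z] Ricci tensor. Without interior curvature hypotheses, Barros and da Silva [BS] proved it when $f>0$ and the radius $\varrho$ and mean curvature $H$ of the boundary are assumed to satisfy $\varrho^{-2}=\rho+H^2/N^2$, as they do for a geodesic ball. See [BDRR] for $n=3$.

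**New results.** We answer the question in full.

**Theorem 1.** *Let $(M,g,f)$ be a critical triple whose boundary is isometric to a round sphere. If $M$ is simply connected, it is isometric to a geodesic ball in a simply connected space form. Otherwise it is of type (S3), and is diffeomorphic to $\mathbb{RP}^n$ minus a ball.*

This is a special case of a classification. Since $R$ is constant, the Cotton tensor is $C_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}$. For $n\geq4$ it is a nonzero multiple of the divergence of the Weyl tensor.

**Theorem 2.** *For a critical triple the following are equivalent:*

1. *the triple is standard;*
2. *the Cotton tensor of $g$ vanishes at the points of some component of $\partial M$;*
3. *some component of $\partial M$ is Einstein in its induced metric.*

Thus the hypothesis of [BBB] is needed only along one boundary component, and its eigenvalue assumption is not needed. The underlying fact is that the boundary determines the interior.

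**Theorem 3.** *Let two critical triples have the same scalar curvature, and boundary components that are isometric and have the same mean curvature. Then the isometry extends to an isometry of collars that preserves the potentials. If both manifolds are simply connected and the potentials have no interior zeros, it extends to a global isometry.*

To my knowledge, all previously known critical triples are standard. The next theorem shows that Theorem 1 fails if "isometric" is replaced by "diffeomorphic", even when $M$ is a ball.

**Theorem 4.** *Each of the following manifolds carries a continuum of pairwise non-isometric, non-standard critical triples:*

* **(a)** *$D^2\times S^{n-2}$ for $n\ge4$, with any prescribed $R\in\mathbb R$ and $f>0$ in the interior;*
* **(b)** *$\mathbb{CP}^{n/2}$ minus a ball, for even $n\ge4$, with any prescribed $R\in\mathbb R$ and $f>0$ in the interior;*
* **(c)** *the ball $B^n$ for $n=8,12,16,\dots$, with $R=nN$ and $f<0$ in the interior, and also $B^8$ with $R=56$ and $f>0$ in the interior.*

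There is also a consequence for Besse's conjecture on the critical point equation. We do not settle that conjecture.

**Corollary 5.** *Let $(M,g)$ be closed and connected with constant scalar curvature, and let $h$ be a nonconstant solution of $-(\Delta h)g+\nabla^2h-h\,\mathrm{Ric}=\mathrm{Ric}-\frac Rng$. Suppose that one hypersurface component of $\{h=-1\}$ is Einstein, or that the Cotton tensor vanishes along it. Then $(M,g)$ is a round sphere.*

**Methods.** Equation (1) degenerates at the boundary. The degeneracy forces the whole Taylor series there, as at a non-degenerate Killing horizon (compare [KP]). It also means that the usual elliptic unique continuation theorems do not apply directly. We couple a first-order elliptic equation for the curvature to transport equations and use a Carleman estimate with singular weight. This follows ideas of Mazzeo [Ma], Biquard [Bi] and Kotschwar [Ko]. The examples come from a shooting argument. The use of a limiting cone in (c) follows Böhm [Bö]; see also Chi [Ch] for Einstein metrics with the same orbits.

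## 2. The boundary determines the metric

**Lemma 6.** *Let $B_t$, $0\le t\le\varepsilon$, be a smooth family of formally self-adjoint first-order elliptic operators on a Euclidean vector bundle over a closed Riemannian manifold. Let $X(t)$ be a smooth family of sections vanishing to infinite order at $t=0$. Suppose that, in $L^2$ norms,*
$$\|X'+B_tX\|\le\frac Ct\|X\|+\frac C{t^2}\int_0^t\|X(s)\|\,ds .$$
*Then $X=0$ for small $t$.*

*Proof.* Let $\tau\ge1$ and $P=B_t+\tau/t$. Let $v$ vanish to infinite order at $0$ and be supported in $[0,\delta)$, with $\delta\le\min(1,\varepsilon)$. Integration by parts gives
$$\int\|v'+Pv\|^2dt=\int\Big(\|v'\|^2+\|Pv\|^2+\frac{\tau}{t^2}\|v\|^2-\langle B_t'v,v\rangle\Big)dt .$$
By ellipticity,
$$\|B_t'v\|\le C_1(\|B_tv\|+\|v\|)\le C_1\big(\|Pv\|+2\tau t^{-1}\|v\|\big).$$
Hence $|\langle B'_tv,v\rangle|\le\|Pv\|^2+(C_1^2/4+2C_1\tau/t)\|v\|^2$. For small $\delta$, independent of $\tau$, we obtain
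$$\int\|v'+Pv\|^2dt\ge\frac\tau2\int t^{-2}\|v\|^2dt .$$

Take $v=t^{-\tau}\chi X$, where $\chi(t)$ is a cutoff equal to $1$ on $[0,\delta/2]$. Then $v'+Pv=t^{-\tau}(\partial_t+B_t)(\chi X)$. Hardy's inequality gives
$$\int_0^{\delta/2}t^{-2\tau-4}\Big(\int_0^t\|X\|\Big)^2dt\le\frac4{(2\tau+3)^2}\int_0^{\delta/2}t^{-2\tau-2}\|X\|^2dt .$$
The hypothesis therefore yields
$$\Big(\frac\tau2-C_2\Big)\int_0^{\delta/2}t^{-2\tau-2}\|X\|^2dt\le C_2\,(\delta/2)^{-2\tau},$$
with $C_2$ independent of $\tau$. Let $\tau\to\infty$. ∎

**Proposition 7.** *Let $\Sigma$ be closed. Let $(g=dt^2+\gamma_t,\,f)$ and $(\tilde g=dt^2+\tilde\gamma_t,\,\tilde f)$ be smooth solutions of (2), with constant $R$, on $[0,\varepsilon]\times\Sigma$. Suppose that they agree to infinite order at $t=0$ and that $|f|,|\tilde f|\ge c_0t$ for some $c_0>0$. Then they agree near $t=0$.*

*Proof.* **An elliptic equation.** View the curvature tensor $\mathcal R$ as a $2$-form with values in $\Lambda^2$. On $\Lambda^*\otimes\Lambda^2$ consider
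$$D=d^\nabla+\delta^\nabla=\sum_i\Gamma_i\nabla_{e_i},\qquad \Gamma_i=e_i\wedge{}-e_i\lrcorner\,,$$
where $(e_i)$ is an orthonormal frame. The $\Gamma_i$ are skew-symmetric and satisfy $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-2\delta_{ij}$. By the Bianchi identities, $d^\nabla\mathcal R=0$, and $\delta^\nabla\mathcal R$ is the Cotton tensor up to sign. Differentiating (2) gives
$$fC_{ijk}=(\nabla_i\nabla_j-\nabla_j\nabla_i)\nabla_kf-f_iR_{jk}+f_jR_{ik}+\tfrac RN(f_ig_{jk}-f_jg_{ik}).$$
Every term on the right is bilinear in $\mathcal R$ and $df$. So there is a universal bilinear map $\mathcal Q$ with
$$D\mathcal R=f^{-1}\mathcal Q(\mathcal R,df). \tag{4}$$

**Transport equations.** Choose a local orthonormal frame on $\{t=0\}$ with $e_0=\partial_t$, and extend it by $g$-parallel transport in $t$. Write $e_i=e_i^\mu\partial_\mu$ in product coordinates, $\omega_{ijk}=\langle\nabla_{e_i}e_j,e_k\rangle$ and $f_i=e_if$. Since $\nabla_{e_0}e_i=0$,
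$$\partial_te_i^\mu=-\omega_{i0l}e_l^\mu,\qquad \partial_t\omega_{ijk}=\langle \mathcal R(e_0,e_i)e_j,e_k\rangle-\omega_{i0l}\omega_{ljk},$$
$$\partial_tf=f_0,\qquad \partial_tf_i=fR_{0i}-\tfrac{Rf+1}N\delta_{0i}.$$
Do the same for $\tilde g$, starting from the same frame.

Let $X$ be the difference of the curvature components, each taken in its own frame. A change of initial frame acts on both sets of components by the same $t$-independent rotation. Hence $X(t)$ is a global section of the fixed bundle $(\Lambda^*\otimes\Lambda^2)|_{t=0}$. It vanishes to infinite order at $t=0$.

Let $Y$ be the difference of the two collections $(e_i^\mu,\omega_{ijk},f,f_i)$. On each of finitely many charts covering $\Sigma$, we have $Y(0)=0$ and $|\partial_tY|\le C(|X|+|Y|)$. Thus
$$|Y(t,x)|\le C\int_0^t|X(s,x)|\,ds .$$

**The difference.** In these frames the coefficients of $D-\tilde D$ are $O(|Y|)$. Also $|f^{-1}-\tilde f^{-1}|\le Ct^{-2}|Y|$. Subtracting the two equations (4) gives
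$$|DX|\le Ct^{-1}|X|+Ct^{-2}|Y| .$$
Finally,
$$-\Gamma_0D=\partial_t-\sum_{a\ge1}\Gamma_0\Gamma_a\nabla_{e_a}.$$
The tangential operator is elliptic on $\Sigma$. The matrices $\Gamma_0\Gamma_a$ are skew-symmetric, so this operator differs from its symmetric part $B_t$ in $L^2(dv_{\gamma_0})$ by a bounded term of order zero. Lemma 6 gives $X=0$ near $t=0$, and then $Y=0$. ∎

**Proof of Theorem 3.** Near a boundary component $(\Sigma,\gamma)$ write $g=dt^2+\gamma_t$. Put $L=\frac12\gamma_t^{-1}\gamma_t'$ and $c=\partial_tf|_{t=0}$.

On $\Sigma$, (2) says $\nabla^2f=-g/N$. The mixed components show that $c$ is constant, and the tangential components give $cL=-I/N$. So $c\neq0$, and $\Sigma$ is umbilic with outward mean curvature $H=1/c$. In particular the two triples have the same $c$.

The tangential part and the trace of (2) read
$$\tfrac12(f\gamma_t')'=f\Big(\mathrm{Ric}_{\gamma_t}+\tfrac12\gamma_t'\gamma_t^{-1}\gamma_t'-\tfrac12(\operatorname{tr}L)\gamma_t'\Big)-\nabla^2_{\gamma_t}f-\tfrac{Rf+1}N\gamma_t, \tag{5}$$
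$$f''+(\operatorname{tr}L)f'+\Delta_{\gamma_t}f=-\tfrac{Rf+n}N. \tag{6}$$
Suppose that
$$\gamma_t-\tilde\gamma_t=t^jh+O(t^{j+1}),\qquad f-\tilde f=t^{j+1}\psi+O(t^{j+2}).$$
This holds for $j=1$. The right sides of (5) then differ by $O(t^j)$, and the left sides differ by $\frac12cj^2t^{j-1}h+O(t^j)$. So $h=0$. The coefficient of $t^{j-1}$ in (6) now gives $j(j+1)\psi=0$. By induction the solutions agree to infinite order, and Proposition 7 proves the first assertion.

Where $f\ne0$, the system (2) is elliptic in harmonic coordinates, so $g$ and $f$ are real analytic there. Under the additional hypotheses, $f^{-2}g$ and $\tilde f^{-2}\tilde g$ are complete analytic metrics on the simply connected interiors. An isometry between connected open subsets of such manifolds extends globally [KN, Ch. VI, §6]. By analyticity the extension preserves the potentials, and hence the original metrics. It extends to the boundary by completion. ∎

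## 3. The classification

We prove Theorem 2 and then deduce Theorem 1 and Corollary 5.

### (1) implies (2)

Under (3), the radial and tangential Ricci eigenvalues are
$$\lambda_0=N\rho-Nmr^{-n},\qquad \lambda_1=N\rho+mr^{-n}. \tag{7}$$
They satisfy $\lambda_1'=(r'/r)(\lambda_0-\lambda_1)$, which says that the Cotton tensor vanishes. It also vanishes on space forms.

### (2) implies (3)

Let $E$ be the trace-free Ricci tensor of a boundary component $(\Sigma,\gamma)$. Let $0$ denote the inward normal direction and $a,b$ tangential directions. We claim that every critical triple satisfies, on $\Sigma$,
$$(C_{0ab})^{\text{trace-free}}=\frac H6E_{ab},\qquad C_{0a0}=\frac14\partial_aR_\gamma . \tag{8}$$
Since $H\ne0$, this gives the implication, including when $n=3$.

Put $\eta=-H/N$, so that $L(0)=\eta I$. From $f''=fR_{00}-(Rf+1)/N$ we get
$$f=ct+\tfrac12c\eta t^2+\tfrac c6\big(R_{00}|_\Sigma-\tfrac RN\big)t^3+O(t^4).$$
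The mixed part of (2) then gives $R_{0a}=\frac t2\partial_aR_{00}+O(t^2)$. Hence $C_{0a0}=-\frac12\partial_aR_{00}$ on $\Sigma$. The Gauss equation $2R_{00}=R-R_\gamma+\frac{n-2}{N}H^2$ gives the second formula in (8).

Since $\gamma_t=(1+\eta t)^2\gamma+O(t^2)$, the trace-free part of (5), written for endomorphisms, is
$$(f\mathring L)'+(\operatorname{tr}L)f\mathring L=f(1-2\eta t)E+O(t^3).$$
Comparing coefficients,
$$f\mathring L=\tfrac c2t^2(1+\beta t)E+O(t^4),\qquad \beta=-(1+N/3)\eta .$$
By (2), the trace-free part of the tangential Ricci tensor of $g$ is
$$Z=(f'/f)\mathring L+O(t^2)=\tfrac12(1+\beta t)E+O(t^2).$$
On $\Sigma$ we have $\nabla_aR_{0b}=-\eta R_{ab}+\eta R_{00}\gamma_{ab}$. So the trace-free part of $C_{0ab}$ is $Z'+\eta Z=\frac12(\beta+\eta)E=\frac H6E$. This proves (8).

### (3) implies (1)

Let $\Sigma$ be a boundary component with $\mathrm{Ric}_\gamma=(n-2)k\gamma$, and let $c=1/H$.

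**The model.** Set $r(0)=1$ and $r'(0)=-1/(Nc)$. Choose $m$ so that the second equation of (3) holds at $t=0$, and solve the first equation. The second is a first integral, so it persists. On the interval where $r>0$, define $f(t)$ by
$$f''+(\rho+Nmr^{-n})f=-1/N,\qquad f(0)=0,\quad f'(0)=c .$$
Then $r'f'-r''f+r/N$ has zero derivative and vanishes at $0$. So (3) holds, and by (7) the pair $(dt^2+r^2\gamma,\,f(t))$ solves (2). By the last equation of (3), all zeros of $f(t)$ are simple.

**Continuation.** Let $F(t,x)$ be the inward normal exponential map of $\Sigma$. Let $T$ be the supremum of those $s$ such that:

* $F$ embeds $[0,s)\times\Sigma$ and maps $(0,s)\times\Sigma$ into the interior;
* on $[0,s)\times\Sigma$, the pullback $F^*(g,f)$ is the model.

The collar argument in Theorem 3 uses only a neighbourhood of $\Sigma$, so $T>0$. On the image, $t$ is the distance to $\Sigma$, so $T<\infty$. The map $F$ extends smoothly to $t=T$, as one sees by embedding $M$ in a closed Riemannian manifold. In particular $r$ has a finite limit $r(T)$. There are three cases.

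*Case 1: $r(T)=0$.* The curvature of $M$ is bounded, so $m=0$ by (7). Tangential sectional curvatures equal $\rho+(\sec_\gamma-k)/r^2$, so $\sec_\gamma\equiv k$ and the model has constant curvature $\rho$.

The set $F(T,\Sigma)$ is a single point $o$. The set $F([0,T)\times\Sigma)$ is open and closed in the connected set $M\setminus\{o\}$, so it equals that set. Thus $o$ is an interior point and $T-t$ is the distance to $o$. Slices near $t=T$ are small geodesic spheres, so $\Sigma$ is a round sphere and $M$ is of type (S1).

*Case 2: $r(T)>0$ and $F(T,\Sigma)$ meets $\partial M$.* Then $f(T)=0$. Since $df\ne0$ along $\partial M$, the boundary is open and closed in $f^{-1}(0)$. Hence $F(T,\Sigma)\subset\partial M$. The geodesics $F(\cdot,x)$ arrive there orthogonally, so distinct ones have distinct endpoints. Thus $F$ embeds $[0,T]\times\Sigma$ with open and closed image, and $M$ is of type (S2).

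*Case 3: $r(T)>0$ and $F(T,\Sigma)$ lies in the interior.* The model extends past $T$, and $F$ is a local diffeomorphism near $t=T$. The pair $F^*(g,f)$ agrees with the model to infinite order at $T$. Either $f(T)\ne0$ or $f'(T)\neq0$, so Proposition 7 shows that they agree slightly beyond $T$. By maximality of $T$, the map $F(T,\cdot)$ is not injective.

Suppose $F(T,x)=F(T,y)$ with $x\ne y$. The images of $\{t<T\}$ near $(T,x)$ and near $(T,y)$ are disjoint. This forces $\partial_tF(T,x)=-\partial_tF(T,y)$. So $x$ has only one such partner $y$, and
$$F(T+s,x)=F(T-s,y)\quad\text{for small } s. \tag{9}$$

The set of $x$ having a partner is closed, by compactness and local injectivity of $F$. It is also open. Indeed, $f(t)$ is analytic and nonconstant, so near $F(T,x)$ both local sheets of $F(T,\Sigma)$ coincide with the level set $\{f=f(T)\}$.

Hence every $x$ has a partner $\iota x$, and $\iota$ is a fixed-point-free isometric involution. By (9) and ODE uniqueness, $r$ and $f$ are even about $T$. The image $F([0,T]\times\Sigma)$ is open and closed. So $M$ is the quotient of the model on $[0,2T]\times\Sigma$ by $(t,x)\mapsto(2T-t,\iota x)$, which is of type (S3). This proves Theorem 2. ∎

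**Proof of Theorem 1.** The triple is standard by Theorem 2. Type (S2) has disconnected boundary. In type (S3), $\iota$ must be the antipodal map, so $M$ is $\mathbb{RP}^n$ minus a ball and is not simply connected. ∎

**Proof of Corollary 5.** Taking the trace gives $\Delta h=-Rh/N$, so $R>0$. The function $f=-\frac nR(1+h)$ solves the differential equation in (1). At its zeros $\nabla^2f=-g/N$, so its critical zeros are isolated zeros. The given hypersurface is therefore regular and two-sided.

Cutting along it produces one or two critical triples, and these are standard by Theorem 2. So $g$ has harmonic curvature. Yun, Chang and Hwang [YCH] proved that a closed manifold with harmonic curvature and a nonconstant solution $h$ of this equation is a round sphere. ∎

## 4. Non-standard critical metrics

### 4.1 The equations

For constants $\Lambda$ and $\kappa$, we solve
$$\nabla^2u=u\,\mathrm{Ric}-(\Lambda u+\kappa)g,\qquad \Delta u=-(\Lambda u+n\kappa). \tag{10}$$
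Then $R=N\Lambda$. If $\kappa\ne0$ and $u=0$ on the boundary, $f=u/(N\kappa)$ solves (1).

Take $g=dt^2+a(t)^2g_1+b(t)^2g_2$ and $u=u(t)$. Here $g_1+g_2$ is the standard metric on a manifold $\Sigma$, split into parts of ranks $p$ and $q$, with $p+q=N$. In (b) and (c) these are the vertical and horizontal parts of a Hopf fibration. The Ricci eigenvalues $r_1,r_2$ of the slices are as follows.

| Case | $\Sigma$ | $p$ | $r_1$ | $r_2$ |
|---|---|---|---|---|
| (a) | $S^1\times S^q$ | $1$ | $0$ | $(q-1)/b^2$ |
| (b) | $S^{q+1}\to\mathbb{CP}^{q/2}$ | $1$ | $qa^2/b^4$ | $(q+2)/b^2-2a^2/b^4$ |
| (c) | $S^{q+3}\to\mathbb{HP}^{q/4}$ | $3$ | $2/a^2+qa^2/b^4$ | $(q+8)/b^2-6a^2/b^4$ |

In all cases $q\ge2$. Let $V$ be a positive constant multiple of $a^pb^q$, and put
$$W=uV,\quad K=-Vu',\quad \phi=\log(a/b),\quad J=W\phi',\quad R_\Sigma=pr_1+qr_2 .$$
The tangential and Laplace equations in (10) are
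$$\Big(W\frac{a'}a\Big)'=V(ur_1-\Lambda u-\kappa),\quad \Big(W\frac{b'}b\Big)'=V(ur_2-\Lambda u-\kappa),\quad K'=V(\Lambda u+n\kappa). \tag{11}$$
In particular $J'=W(r_1-r_2)$.

**Initial conditions.** We require $u(0)=1$ and use a shooting parameter $s\ge0$.

* In (a) and (b), $a\sim t$ and $b(0)=1/s$. We use $\hat b=sb$ as the unknown and take $V=a\hat b^q$, so $J(0)=1$. The equations also make sense at $s=0$, where $r_1=r_2=0$ and $J\equiv1$.
* In (c), $a\sim b\sim t$ and $\phi=-st^2+O(t^4)$. At $s=0$ we have $\phi\equiv0$.

Existence follows from the Briot–Bouquet theorem: an analytic system $x\,dy/dx=\mathcal F(x,y)$ with $\mathcal F(0,y_0)=0$ has a unique analytic solution with $y(0)=y_0$, depending analytically on parameters, if $\partial_y\mathcal F(0,y_0)$ has no positive integer eigenvalue.

To apply it in (a) and (b), use the unknowns $\upsilon=\log u$, $\beta=\log\hat b$ and $\alpha=\log(a/t)$. The singular linear parts of (11) are
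$$\upsilon''+\frac{\upsilon'}t,\qquad \beta''+\frac{\beta'}t,\qquad \alpha''+\frac{2\alpha'+q\beta'+\upsilon'}t .$$
In (c), use $\upsilon$, $\omega=\frac1N\log(a^pb^q/t^N)$ and $\phi$. The singular linear parts are
$$\upsilon''+\frac{N\upsilon'}t,\qquad \omega''+\frac{2N\omega'+\upsilon'}t+\frac{2(N-1)\omega}{t^2},\qquad \phi''+\frac{N\phi'}t-\frac{2n\phi}{t^2}.$$
These triangular operators are invertible on the coefficients of $t^{2j}$, $j\ge1$. The only exception is the $t^2$ coefficient of $\phi$ in (c), which is unforced and hence free. Apply the theorem with $x=t^2$ and $y=(Y,xY_x)$, where $Y$ is the vector of unknowns divided by $t^2$.

In (a) and (b), $a$ is odd with $a'(0)=1$, and $b,u$ are even. So $(g,u)$ is smooth on the corresponding disc bundle. In (c) it is smooth at the origin of $\mathbb R^n$, because $t^4g_1$ and $t^4g_2$ are polynomial tensors. The sets $\{t\le\text{const}\}$ are the manifolds in Theorem 4.

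Let $[0,T_s)$ be the maximal interval of existence on which $a,b,u$ are positive for $t>0$. On compact subintervals, the solution depends continuously on $(s,\Lambda,\kappa)$.

**The remaining equation.** By (11),
$$u\,\mathrm{Ric}-\nabla^2u-(\Lambda u+\kappa)g=e(t)\,dt^2$$
for some function $e$. The trace of this tensor is $u(R-N\Lambda)$, and its divergence is $\frac u2dR$. Together these give $(euV^2)'=0$. Since $V(0)=0$, we get $e=0$, so (10) holds. Its $dt^2$ component and (11) give
$$W''=WR_\Sigma-V\big(n\Lambda u+(2n-1)\kappa\big),\qquad (W'/W)'\le-\Lambda-\kappa/u, \tag{12}$$
$$W'^2=K^2+W^2\Big[p\Big(\frac{a'}a\Big)^2+q\Big(\frac{b'}b\Big)^2+R_\Sigma-N\Lambda-\frac{2N\kappa}u\Big]. \tag{13}$$

### 4.2 A shooting lemma

**Lemma 8.** *Assume $\Lambda+n\kappa>0$ and $\Lambda+2n\kappa>0$. Suppose that for some $s>0$ the function $J$ has a zero in $(0,T_s)$. Then for some $s_*>0$ the solution extends smoothly to $T=T_{s_*}<\infty$, with $u(T)=0$ and $a(T),b(T)>0$. In case (c), $a(T)<b(T)$.*

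*Proof.* **Step 1: the limiting parameter.** Let $\mathcal A$ be the set of $s>0$ for which $J$ has a zero in $(0,T_s)$. The quantity $b^2(r_1-r_2)$ is a function of $\phi$ alone. So a double zero of $J$ would make $\phi$ constant, by ODE uniqueness. Hence the zeros are simple and $\mathcal A$ is open.

Let $s_*=\inf\mathcal A$, so that $s_*\notin\mathcal A$, and put $T=T_{s_*}$. Choose $s_j\in\mathcal A$ with $s_j\to s_*$, and let $t_j$ be the first positive zero of $J_j$. Subscripts $j$ and $*$ refer to these solutions.

Put $y=a^2/b^2$. In (b), $b^2(r_1-r_2)=(q+2)(y-1)$. If $y$ exceeded $1$ while $J>0$, then $J$ would stay positive. So $y_j\le1$ on $[0,t_j]$. In (c),
$$b^2(r_1-r_2)=\frac2y(1-y)\Big(1-\frac y{y_0}\Big),\qquad y_0=\frac2{n+2}. \tag{14}$$
Here $J_j<0$ on $(0,t_j)$, so again $y_j\le1$. Moreover $J_j'(t_j)\ge0$ gives $y_j(t_j)\le y_0$.

Put $\ell=\hat b$ in (a) and (b), and $\ell=a$ in (c). In every case we have, on $(0,t_j]$,
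$$0\le R_\Sigma\le C\ell^{-2},\qquad |r_1-r_2|\le C\ell^{-2}. \tag{15}$$
Here and below, $c$ and $C$ are positive constants independent of $j$.

We claim that $\liminf t_j\ge T$. Otherwise a subsequence tends to some $t_*<T$ with $J_*(t_*)=0$. Since $s_*\notin\mathcal A$, either $s_*=0$ or $t_*=0$. In (a) and (b), either alternative gives $J_*(t_*)=1$. In (c), either gives $y_*(t_*)=1>y_0$. Both conclusions are contradictions. So the claim holds, and the limit solution satisfies (15) on $(0,T)$.

**Step 2: bounds for $K$ and $V$.** Let $z$ be the trace-free Ricci tensor of $g$. By (10), $\operatorname{div}(z(\nabla u))=u|z|^2$, so $z_{tt}u'\ge0$. Therefore
$$\Big(u'^2+\frac\Lambda nu^2+2\kappa u\Big)'=2u\,z_{tt}u'\ge0,$$
and so
$$u'^2\ge(1-u)\Big(\frac\Lambda n(1+u)+2\kappa\Big).$$
By hypothesis the last factor is positive for $0\le u\le1$, and $u$ decreases initially. Fix a small $\bar t>0$. For $t\ge \bar t$ and $s$ near $s_*$ we get $u'\le-c$, and hence $T_s\le C$. By (11), $|K'|\le CV=CK/|u'|\le CK$. Thus
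$$c\le K\le C,\qquad V\le C\qquad (t\ge\bar t). \tag{16}$$

**Step 3: $W_*\to0$ at $T$.** By (12), (15) and (16), $W_*''\ge-C$ and $W_*$ is bounded. So $W_*$ has a limit at $T$, and $W_*'$ is bounded below.

If the limit were positive, $u$ would be bounded below. Then (12) would bound $W_*'/W_*$ above, and (13) would bound $a'/a$, $b'/b$ and $u'/u$. The solution would extend past $T$, a contradiction.

**Step 4: uniform estimates near the end.** The factor $\ell$ has multiplicity at least $2$, and $W^2/u=WV\le CW$. So (13) provides $w_0>0$ such that
$$W'^2\ge c^2+2W^2(\ell'/\ell)^2$$
whenever $t\geq\bar t$, $W\le w_0$ and (15) holds.

Choose $t_0\in(\bar t,T)$ with $W_*(t_0)<w_0$ and $W_*'(t_0)<0$. For large $j$, on $[t_0,t_j]$ we then have
$$W_j'\le-c,\qquad |\ell_j'/\ell_j|\le|W_j'|/(\sqrt2\,W_j).$$
Hence $\ell_j\ge cW_j^{1/\sqrt2}$. With $\theta=2-\sqrt2$, (15) gives $|J_j'|\le CW_j^{\theta-1}$. Integrate backwards from $t_j$, using $dt\le C|dW_j|$. This yields
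$$|J_j(t)|\le CW_j(t)^\theta,\qquad |\phi_j(t)-\phi_j(t_j)|\le CW_j(t)^\theta .$$

Passing to the limit, $|J_*|\le CW_*^\theta$ on $[t_0,T)$, and $\phi_*$ has a finite limit at $T$. In (c) this limit is at most $\frac12\log y_0<0$. These conclusions exclude $s_*=0$ in all three cases.

**Step 5: smoothness at $T$.** We drop the star. Put $Q=uV'=W'+K$. Equation (13) becomes
$$Q\Big(\big(1-\tfrac1N\big)Q-2K\Big)=\frac{pq}NJ^2+W^2\Big(R_\Sigma-N\Lambda-\frac{2N\kappa}u\Big)=O(W^\theta).$$
Since $Q<K$, the second factor on the left is at most $-K\le-c$. So $Q=O(W^\theta)$, and $V'/V=Q/W$ is integrable.

It follows that $a$ and $b$ have positive limits, that $u\to0$, and that $u'=-K/V$ has a negative limit. Since $Q$ and $J$ tend to $0$, so do $Wa'/a$ and $Wb'/b$. Thus
$$\frac{a'}a=-\frac1{uV}\int_t^TV(ur_1-\Lambda u-\kappa),$$
and similarly for $b$.

Suppose $a,b\in C^i$ up to $T$, with $i\ge0$. Then $u\in C^{i+1}$ by (11), so $u/(T-t)$ is positive and $C^i$. The integral divided by $T-t$ is also $C^i$. So $a,b\in C^{i+1}$. By induction the solution is smooth up to $T$. ∎

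If $\kappa\ne0$, Lemma 8 produces a simply connected critical triple with connected boundary. It is not a geodesic ball: in (a) and (b) the manifold is not a ball, and in (c) the boundary is not round. So it is non-standard.

Moreover $\max|f|=1/(N|\kappa|)$. The metric determines $f$, because $f=0$ and $\partial_\nu f=-1/H$ for the outward normal $\nu$, and (2) is a second-order ODE along geodesics. So distinct values of $|\kappa|$ give non-isometric metrics.

To prove Theorem 4, it remains to find a zero of $J$.

### 4.3 Cases (a) and (b)

Fix $\Lambda=R/N$ and any $\kappa>0$ with $\Lambda+n\kappa>0$. Rescaling $g$ by $s^2$ turns the parameters $(s,\Lambda,\kappa)$ into $(1,\Lambda/s^2,\kappa/s^2)$. As $s\to\infty$, the rescaled solutions converge to the Ricci-flat solution with $u\equiv1$ and $b(0)=1$.

This solution is explicit. It is Riemannian Schwarzschild in (a) and a Taub-bolt metric in (b); see [PP]. Put $(k,\epsilon)=(q-1,0)$ in (a) and $(k,\epsilon)=(q+2,1)$ in (b). Let $A=k^2/4-\epsilon>0$ and $x_0=k/(2A)$. In the variable $x\ge x_0$ with $dx=a\,dt$,
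$$b^2=Ax^2-\frac\epsilon A,\qquad a^2=\frac{kx}{Ab^q}\int_{x_0}^x\frac{b(\xi)^q}{\xi^2}\,d\xi .$$
As $x\to\infty$, $a$ is bounded and $b\to\infty$. So $\phi'$, which is initially positive, is negative somewhere. Hence $J$ changes sign for large $s$, and Lemma 8 applies. ∎

### 4.4 Case (c)

Take $\Lambda=n$ and $\kappa>-1/2$, so that the inequalities in Lemma 8 hold. Suppose that
$$J<0\ \text{ on }(0,T_s)\ \text{ for every }s>0. \tag{17}$$
We derive a contradiction when $\kappa$ is close to $-1/2$, and also when $n=8$ and $\kappa$ is close to $0$.

**An autonomous system.** Let $\phi_0=\frac12\log y_0$; this corresponds to Jensen's Einstein metric on $S^{N}$. Let $r$ be a constant multiple of $V^{1/N}$. Then $R_\Sigma=S(\phi)/r^2$ and $r_1-r_2=G(\phi)/r^2$, where $S'=-2\frac{pq}NG$. Fix the constant by requiring $S(\phi_0)=N(N-1)$.

By (14), $\phi_0$ is the only negative zero of $G$, and it minimizes $S$ on $(-\infty,0]$. Also $S\to\infty$ as $\phi\to-\infty$. Differentiating (14) and using $r^2r_2=n-2$ at $\phi_0$ gives
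$$\mu:=-G'(\phi_0)=\frac{2n(n-2)}{n+4-\frac{12}{n+2}} .$$
Thus $\mu>n-1$ for $n\ge8$, and $\mu=80/9$ for $n=8$.

Let a dot denote $d/d\sigma=r\,d/dt$, and put $v=r'$, $U=\dot u/u$ and $\psi=\dot\phi$. From (11) and $R=nN$ we obtain $\dot r=rv$ and
$$\begin{aligned}
\dot\psi&=-\big((N-1)v+U\big)\psi+G(\phi),\\
\dot U&=-\big((N-1)v+U\big)U-nr^2(1+\kappa/u),\\
2N\dot v&=S(\phi)-N(N-1)v^2-\tfrac{pq}N\psi^2-nNr^2 .
\end{aligned}\tag{18}$$
Put $\zeta=(v-1,\,U,\,\phi-\phi_0,\,\psi)$.

**The Ricci-flat limit.** As $s\to\infty$, the metrics $sg$ converge to the Ricci-flat solution with $u\equiv1$ and $\phi=-t^2+\cdots$. It satisfies (18) without the $r^2$ terms, and $\psi\le0$ by (17). For this solution (13) gives
$$N(N-1)v^2=S(\phi)+\tfrac{pq}N\psi^2 .$$
Hence $v\ge1$ and $\dot v\le0$. So $(v,\phi,\psi)$ stays bounded and the solution exists for all large $\sigma$. Since $\phi$ is negative and nonincreasing, it has a negative limit. On the $\omega$-limit set $\phi$ is constant, so $\psi=0$ and $G(\phi)=0$ there. Therefore $\zeta\to0$.

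Returning to the original scale, we find $s_j\to\infty$ and times $\sigma_j$ at which $\zeta\to0$, $r\to0$ and $u\to1$.

**Convergence to a cone.** At $\zeta=0$, $r=0$, the linearization of the $\zeta$-equations has the double eigenvalue $-(N-1)$ and the roots of $\lambda^2+(N-1)\lambda+\mu$. All have negative real part. So in a suitable Euclidean norm, while $\zeta$ is small and $u\ge\frac12$,
$$\tfrac{d}{d\sigma}|\zeta|\le-\delta|\zeta|+Cr^2,\qquad r/2\le\dot r\le2r,$$
for some $\delta>0$. Fix a small $r_0>0$. From $\sigma_j$ until $r$ reaches $r_0$, it follows that
$$|\zeta|\le o(1)e^{-\delta(\sigma-\sigma_j)}+Cr^2,\qquad |\log u|\le o(1)+Cr^2 .$$

Translate $\sigma$ so that $r=r_0$ at $\sigma=0$. A subsequence converges to a solution on $(-\infty,0]$ with $\zeta=O(r^2)$ and $u=1+O(r^2)$. In this limit the pair $(\phi-\phi_0,\psi)$ satisfies the same decay inequality with no $r^2$ term. Being bounded as $\sigma\to-\infty$, it vanishes identically.

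Now (18) shows that $r^{N-1}(1-v^2-r^2)$ is constant, hence zero. This determines $r$, and $u$ is then the bounded solution of its linear equation with $u(0)=1$:
$$r=\sin t,\qquad u=(1+\kappa)\cos t-\kappa,\qquad \phi\equiv\phi_0 .$$
By continuous dependence, the convergence holds on compact subsets of $I_\kappa=\{t\in(0,\pi):u>0\}$.

**A stability inequality.** Put $\Omega=ur^{n-2}$. For each solution, $\chi=\Omega\psi$ satisfies $\dot\chi=\Omega G(\phi)$, and so
$$\frac d{d\sigma}\Big(\frac{\dot\chi}\Omega\Big)=G'(\phi)\frac\chi\Omega .$$
By (17), $\chi$ has no zeros. Thus, for every compactly supported $w$,
$$\int\frac{\dot w^2+G'(\phi)w^2}{\Omega}\,d\sigma=\int\frac{\chi^2}\Omega\Big(\frac d{d\sigma}\frac w\chi\Big)^2d\sigma\ge0 .$$
Passing to the limit gives
$$\mathcal I_\kappa(w):=\int\frac{\dot w^2-\mu w^2}{\Omega_\kappa}\,d\sigma\ge0\quad\text{for all }w\in C_c^\infty(I_\kappa), \tag{19}$$
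where $d\sigma=dt/\sin t$ and $\Omega_\kappa=\big((1+\kappa)\cos t-\kappa\big)\sin^{n-2}t$.

For a fixed compactly supported $w$, the value $\mathcal I_\kappa(w)$ is continuous in $\kappa$. So it suffices to find negative directions at $\kappa=-1/2$, and at $\kappa=0$ when $n=8$.

*The value $\kappa=-1/2$.* Here $\Omega=\frac12(1+\cos t)\sin^{n-2}t$ on $(0,\pi)$, and $\dot\Omega/\Omega=(n-1)\cos t-1$. Take $w=\Omega$. Integration by parts gives
$$\mathcal I_{-1/2}(w)=\int\Omega\,\big((n-1)\sin^2t-\mu\big)\,d\sigma<0 .$$
Since $\Omega$ decays exponentially as $\sigma\to\pm\infty$, a compactly supported cutoff of $w$ still gives a negative value.

*The value $\kappa=0$, with $n=8$.* Here $\Omega=\cos t\sin^6t$ on $(0,\pi/2)$. Take $w=\cos^2t\sin^4t$. Then $\dot w/\Omega=4\cot^2t-2$, whose $\sigma$-derivative is $-8w/\Omega$. The boundary terms $w\dot w/\Omega$ vanish, so
$$\mathcal I_0(w)=\Big(8-\frac{80}9\Big)\int\frac{w^2}\Omega\,d\sigma<0 .$$
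The function $w^2/\Omega=\cos^3t\sin^2t$ decays exponentially as $\sigma\to-\infty$ and vanishes to third order at $\pi/2$. So again a compactly supported cutoff gives a negative value.

Thus (19), and with it (17), fails for all $\kappa$ slightly larger than $-1/2$. When $n=8$ it also fails for all small $\kappa>0$. Lemma 8 gives critical triples on $B^n$, with $f<0$ in the first range and $f>0$ in the second. This completes the proof of Theorem 4. ∎
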